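\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\one{{\mathbf 1}}
\def\d{{\mathrm d}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\SS{{\mathbb S}}
\def\Kb{{\mathbf K}}
\def\CB{{\mathcal B}}
\def\CV{{\mathcal V}}
\def\proj{\operatorname{proj}}
\def\wh{\widehat}
\def\wt{\widetilde}

\begin{document}

\title[Fourier orthogonal series on a polytope]{Almost everywhere convergence of Fourier orthogonal series on a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Orthogonal polynomials, Fourier orthogonal series, Carleson's theorem, polytope, Ces\`aro means}
\subjclass[2020]{42C05, 42C10, 42B08}

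\begin{abstract}
We prove Carleson's theorem for orthogonal polynomials on every centrally symmetric convex polytope $\Omega\subset\RR^d$: the Fourier orthogonal series of each $f\in L^2(\Omega,W)$ converges almost everywhere. The result covers the Lebesgue measure and all generalized Jacobi weights with a H\"older continuous factor. The proof needs no orthogonal basis, addition formula or differential operator. It compares the partial sums with trigonometric partial sums along inscribed ellipses. We also show that uniform Ces\`aro summability, known on the ball, the simplex and the paraboloid, does not extend to all convex bodies: on a polytope in $\RR^3$ with five facets, it fails for every order.
\end{abstract}

\maketitle

\section{Introduction}

By Carleson's theorem \cite{C}, the Fourier series of a square integrable function on the circle converges almost everywhere. The theorem has been carried over to Legendre series \cite{P} and to generalized Jacobi series \cite{Ba}, and C.~Fefferman \cite{F} deduced from it the convergence of polygonal partial sums of multiple Fourier series. For a weight function $W$ on a domain $\Omega\subset\RR^d$, the $n$-th partial sum $S_n(W;f)$ of the Fourier orthogonal series is the orthogonal projection of $f$ onto the polynomials of total degree at most $n$. The corresponding question is whether $S_n(W;f)\to f$ almost everywhere for every $f\in L^2(\Omega,W)$.

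Most work in several variables concerns summability and rests on closed formulas for the reproducing kernels; see \cite{DaiX,DX}, and \cite{X05} for almost everywhere summability on the ball and the simplex. In \cite{X21}, Xu proved the uniform convergence of Ces\`aro means of large order on a paraboloid, by a reduction to the parabolic domain studied in \cite{CFX}. Much less is known about the partial sums themselves. As far as we know, for $d\ge2$ the above question has been answered positively only for explicit systems that reduce to multiple trigonometric series, such as the product Chebyshev polynomials on the cube. In general one has the Rademacher--Menshov theorem \cite{KS}, which requires $\sum_n\log^2(n+2)\|\proj_n f\|^2<\infty$. Even for the regular hexagon with the area measure, whose orthogonal polynomials were studied in \cite{D}, we know of no closed formula from which to start.

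In this paper we answer the question for all centrally symmetric convex polytopes, in every dimension. Suppose that $q^2\le W\le q^{-2}$ on $\Omega$ for some nonzero polynomial $q$, and that $W$ is H\"older continuous near almost every point. We prove in Theorem~\ref{thm:main} that
$$
 \lim_{n\to\infty}S_n(W;f,x)=f(x)\quad\hbox{for almost every $x\in\Omega$},\qquad f\in L^2(\Omega,W).
$$
A Dini type condition can replace H\"older continuity. The hypotheses hold for $W=1$ and for all generalized Jacobi weights, and the weight need not be symmetric.

The proof combines two elementary facts. A polynomial of degree $n$ becomes a trigonometric polynomial of degree at most $n$ on each ellipse inscribed in $\Omega$. Conversely, a trigonometric polynomial that is even in each variable gives an algebraic polynomial on each circumscribed parallelotope. On a symmetric polytope the two facts match without any loss of degree. Near almost every point, the frequency space splits into finitely many cones, each with its own parallelotope and its own family of ellipses. On such a cone, $S_n(W)$ acts as a partial sum of a Fourier series along the ellipses, up to errors whose maximal functions we can bound. A localization principle, valid for every weight, lets us disregard the boundary and the hypersurfaces on which the cones change.

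The ellipses come from pluripotential theory \cite{Bar,BLMR,L}. The closest earlier work is that of Huang \cite{H}, who used products of Chebyshev polynomials in linear forms to show that polynomials on a symmetric convex body, viewed at the scale $1/n$, tend to a Paley--Wiener space. That limit determines frequencies up to $o(n)$, whereas pointwise convergence requires a comparison that is accurate to $O(1)$.

Our second result concerns the type of theorem proved in \cite{X21}. We exhibit a convex polytope in $\RR^3$ and a continuous function whose Ces\`aro means, of every order, are unbounded at a vertex (Theorem~\ref{thm:Cesaro}). Thus Fej\'er's theorem has no extension to general convex bodies of dimension $d\ge3$.

Section 2 contains the estimates that hold for arbitrary weights, together with the form of Carleson's theorem that we need. Almost everywhere convergence is proved in Section 3, and the example is given in Section 4.

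\section{Partial sums and nested projections}

Let $\Omega\subset\RR^d$ be compact with nonempty interior, and let $W$ be integrable and positive almost everywhere on $\Omega$. We write
$$
 \la f,g\ra_W=\int_\Omega f(x)\overline{g(x)}\,W(x)\,\d x,\qquad \|f\|_W^2=\la f,f\ra_W.
$$
Let $\Pi_n$ be the space of polynomials of total degree at most $n$, and let $\CV_n(\Omega,W)$ be the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$. If $\proj_n$ denotes the orthogonal projection onto $\CV_n(\Omega,W)$, then
$$
 S_nf=S_n(W;f)=\sum_{k=0}^n\proj_kf
$$
is the orthogonal projection onto $\Pi_n$. We set $S_n=0$ for $n<0$. Constants $c$ never depend on $n$ or on the function being expanded, and $[A,B]=AB-BA$.

\subsection{Two estimates for nested projections}
A \emph{chain} in a Hilbert space is a sequence $(E_n)_{n\in\ZZ}$ of orthogonal projections with increasing ranges. For an interval $L=(a,b]$ with integer endpoints, put $E_L=E_b-E_a$. If the intervals $L$ are disjoint, then $\sum_L\|E_Lf\|^2\le\|f\|^2$.

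\begin{lem}\label{lem:comm}
Let $(E_n)$ be a chain and $m\ge1$. Let $T$ be a bounded operator such that $T$ and $T^*$ map the range of $E_n$ into the range of $E_{n+m}$ for all $n$. Then
$$
 \sum_{n\in\ZZ}\|[E_n,T]f\|^2\le 2m\|T\|^2\|f\|^2 .
$$
\end{lem}

\begin{proof}
The hypothesis gives $E_nT=E_nTE_{n+m}$ and $(I-E_n)TE_{n-m}=0$. Hence
$$
 [E_n,T]=E_nT(I-E_n)-(I-E_n)TE_n=E_nTE_{(n,n+m]}-(I-E_n)TE_{(n-m,n]} .
$$
The two terms have orthogonal ranges, so $\|[E_n,T]f\|\le\|T\|\,\|E_{(n-m,n+m]}f\|$. Each integer lies in $2m$ of the intervals $(n-m,n+m]$.
\end{proof}

The second estimate follows the two-parameter form of the Rademacher--Menshov argument.

\begin{lem}\label{lem:RM}
Let $(E_n)$ be a chain in a space $L^2(\nu)$ and $(F_n)$ a chain in a Hilbert space $\mathcal H$. Let $T:\mathcal H\to L^2(\nu)$ be bounded, $m\ge1$, and suppose that $E_nT(I-F_{n+m})=0$ for all $n$. Then, with an absolute constant $c$,
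$$
 \Big\|\sup_n|E_nT(I-F_n)g|\Big\|_{L^2(\nu)}\le c\log^2(m+2)\,\|T\|\,\|g\| .
$$
\end{lem}

\begin{proof}
The hypothesis persists when $m$ is increased, so we may assume $m=2^s$. If $rm\le n<(r+1)m$ with $r\in\ZZ$, then $E_nT(I-F_{(r+2)m})=0$ and $E_{(r-1)m}T(I-F_n)=0$. Therefore
$$
 E_nT(I-F_n)=E_{((r-1)m,\,n]}\,T\,F_{(n,\,(r+2)m]} .
$$
Let $\mathcal D_i$ be the family of intervals $(a2^i,(a+1)2^i]$, $a\in\ZZ$. Each of the two intervals above is a disjoint union of members of $\mathcal D_0,\dots,\mathcal D_s$, with at most two from each family. Consequently,
$$
 \sup_n|E_nT(I-F_n)g|\le4\sum_{i,j=0}^s\Big(\sum_{L\in\mathcal D_i}\sum_{L'\in\mathcal D_j}|E_LTF_{L'}g|^2\Big)^{1/2}.
$$
Summing first over $L$ and then over $L'$ shows that each of the $(s+1)^2$ square functions has norm at most $\|T\|\,\|g\|$.
\end{proof}

\subsection{Half-space sums on the torus}
Let $\TT^d=\RR^d/2\pi\ZZ^d$, with the Lebesgue measure $\d\theta$, and let $\one=(1,\dots,1)$. For $k\in\ZZ^d$ write $|k|=|k_1|+\dots+|k_d|$. The operators
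$$
 D_nG(\theta)=\sum_{\la k,\one\ra\le n}\wh G(k)e^{i\la k,\theta\ra},\qquad n\in\ZZ,
$$
form a chain in $L^2(\TT^d)$. For almost every $\theta$, the function $t\mapsto D_nG(\theta+t\one)$ is the part with frequencies at most $n$ of the Fourier series of $t\mapsto G(\theta+t\one)$. The Carleson--Hunt theorem \cite{C,Hu} states that
$$
 \Big\|\sup_n\Big|\sum_{j\le n}c_je^{ijt}\Big|\Big\|_{L^2(\TT)}\le c\Big(\sum_{j}|c_j|^2\Big)^{1/2}.
$$
Applying it in $t$ and integrating over $\theta$, as in \cite{F}, we obtain
\begin{equation}\label{eq:Carleson}
 \Big\|\sup_n|D_nG|\Big\|_{L^2(\TT^d)}\le c\,\|G\|_{L^2(\TT^d)} .
\end{equation}

\subsection{Localization}
By Jackson's theorem, a function $\eta$ on $\TT^d$, or on a cube, with modulus of continuity $\omega_\eta$ has a uniformly convergent expansion
\begin{equation}\label{eq:Jackson}
 \eta=\sum_{s=0}^\infty\eta_s,\qquad \|\eta_s\|_\infty\le c\,\omega_\eta(2^{-s})\quad(s\ge1),
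\end{equation}
where $\eta_s$ is a trigonometric, respectively algebraic, polynomial of total degree at most $2^s$. Below we identify a function with the operator of multiplication by it.

\begin{prop}\label{prop:loc}
If $\varphi\in C^1(\RR^d)$ and $\rho\in C^1(\TT^d)$, then
$$
 \sum_{n}\|[S_n,\varphi]f\|_W^2\le c\|f\|_W^2,\qquad
 \sum_{n}\|[D_n,\rho]G\|_{L^2(\TT^d)}^2\le c\|G\|_{L^2(\TT^d)}^2 .
$$
\end{prop}

\begin{proof}
Expand $\varphi$ by \eqref{eq:Jackson} on a cube that contains $\Omega$. Lemma~\ref{lem:comm} applies to $\varphi_s$ with $m=2^s$ and gives
$$
 \Big(\sum_n\|[S_n,\varphi_s]f\|_W^2\Big)^{1/2}\le c\,2^{s/2}2^{-s}\|f\|_W .
$$
Now sum over $s$. The proof for $D_n$ is the same.
\end{proof}

\begin{rem}
In particular, if $f\in L^2(\Omega,W)$ vanishes on an open set, then $S_nf\to0$ almost everywhere on that set, whatever the domain and the weight. For spherical Fourier integrals, such a principle is due to Carbery and Soria \cite{CS}.
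\end{rem}

\section{Fourier orthogonal series on a symmetric polytope}

In this section $\Omega$ is a centrally symmetric convex polytope with nonempty interior $\Omega^\circ$. After a translation,
$$
 \Omega=\{x\in\RR^d:\la a,x\ra\le1\ \hbox{ for all }a\in A\},
$$
where $A=-A$ is a finite set of nonzero vectors, and two distinct elements of $A$ are parallel only if they are opposite.

\subsection{Parallelotopes and inscribed ellipses}
A \emph{frame} is a set $b=\{b_1,\dots,b_d\}\subset A$ of linearly independent vectors, listed in some fixed order. With a frame we associate the cone and the map
$$
 C_b=\Big\{\sum_{i=1}^ds_ib_i:s_i\ge0\Big\},\qquad X_b:\TT^d\to\RR^d,\quad \la b_i,X_b(\theta)\ra=\cos\theta_i .
$$
The image of $X_b$ is a parallelotope that contains $\Omega$. The restriction of $X_b$ to $Q=(-\pi,0)^d$ is a diffeomorphism onto the interior of this parallelotope, with Jacobian
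$$
 J_b(\theta)=|\det(b_1,\dots,b_d)|^{-1}\prod_{i=1}^d|\sin\theta_i| .
$$
For $x\in\Omega^\circ$, let $\theta_b(x)$ be the preimage of $x$ in $Q$, and define $v_b(x)\in\RR^d$ by $\la b_i,v_b(x)\ra=\sqrt{1-\la b_i,x\ra^2}$. The addition formula for the cosine gives
\begin{equation}\label{eq:ellipse}
 X_b\big(\theta_b(x)+t\one\big)=x\cos t+v_b(x)\sin t .
\end{equation}
This possibly degenerate ellipse lies in $\Omega$ if and only if $v_b(x)$ belongs to the polytope
$$
 \Delta_x=\Big\{v\in\RR^d:\la a,v\ra\le\sqrt{1-\la a,x\ra^2}\ \hbox{ for all }a\in A\Big\},
$$
which is the unit ball of the Baran metric at $x$; see \cite{BLMR}.

\begin{lem}\label{lem:fan}
For almost every $x_0\in\Omega$ there are an open ball $B$ centered at $x_0$, with $\overline B\subset\Omega^\circ$, and a set $\CB$ of frames such that
\begin{enumerate}
\item the cones $C_b$, $b\in\CB$, cover $\RR^d$ and have disjoint interiors;
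\item for all $x\in B$ and $b\in\CB$, the ellipse \eqref{eq:ellipse} lies in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b$ be a frame and $a\in A\setminus(b\cup-b)$. Then $a=\sum_jc_jb_j$ with at least two nonzero coefficients. For $\theta=\theta_b(x)$,
\begin{equation}\label{eq:generic}
 \la a,x\ra^2+\la a,v_b(x)\ra^2=\Big|\sum_{j=1}^dc_je^{i\theta_j}\Big|^2 .
\end{equation}
The right-hand side is a nonconstant trigonometric polynomial, so it equals $1$ only on a null set. Let $x_0\in\Omega^\circ$ be a point at which none of the finitely many functions \eqref{eq:generic} equals $1$.

At each vertex of $\Delta_{x_0}$, equality holds in $d$ linearly independent constraints. The vertex is therefore $v_b(x_0)$ for some frame $b$. By the choice of $x_0$, all other constraints are strict there, so $b$ is unique and the normal cone at the vertex is $C_b$. Let $\CB$ be the set of these frames. The normal cones at the vertices of a polytope cover $\RR^d$ and have disjoint interiors, which proves (1). The strict inequalities persist for $x$ near $x_0$, which proves (2).
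\end{proof}

The frequency of $e^{i\la k,\theta\ra}$ along the ellipses is $\la k,\one\ra$, while the degree of the corresponding product of Chebyshev polynomials is $|k|$. The next lemma says that the two nearly agree for functions whose spectrum lies in $C_b$.

\begin{lem}\label{lem:onesided}
Let $\gamma\in C_c^\infty(Q)$, and let $f\in L^2(\RR^d)$ have its Fourier transform supported in $C_b$. Then $G=\gamma\cdot(f\circ X_b)$, regarded as a function on $\TT^d$, satisfies
$$
 \sum_{k\in\ZZ^d}\big(1+|k|-\la k,\one\ra\big)|\wh G(k)|^2\le c\,\|f\|_{L^2(\RR^d)}^2 .
$$
\end{lem}

\begin{proof}
Since $J_b$ is bounded below on the support of $\gamma$, we have $\|G\|_2\le c\|f\|_2$. As $|k|-\la k,\one\ra=2\sum_i\max\{-k_i,0\}$, it suffices to bound $\sum_{k:\,k_1<0}|k_1|\,|\wh G(k)|^2$; the other indices are treated in the same way.

In the coordinates $y_i=\la b_i,x\ra$, the Fourier transform of $f$ is supported in $[0,\infty)^d$. Fix $\theta_2,\dots,\theta_d$, and let $u$ be $f$ as a function of $y_1$ alone. For almost every choice of these variables, $u(y_1)=\int_0^\infty U(s)e^{isy_1}\d s$ with $\|U\|_2=c\|u\|_2$. For $j\ge1$, the Fourier coefficient of index $-j$ of $\theta_1\mapsto G(\theta)$ is
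$$
 \frac1{2\pi}\int_0^\infty U(s)\int_{-\pi}^0\gamma(\theta)\,e^{i(s\cos\theta_1+j\theta_1)}\,\d\theta_1\,\d s .
$$
On the support of $\gamma$, the derivative of the phase is $s|\sin\theta_1|+j\ge c(s+j)$, and its higher derivatives are $O(s)$. Two integrations by parts bound the inner integral by $c(s+j)^{-2}$, uniformly in $\theta_2,\dots,\theta_d$. By the Cauchy--Schwarz inequality, the coefficient is at most $cj^{-3/2}\|u\|_2$. We square this bound, multiply by $j$ and sum over $j$. We then integrate in $\theta_2,\dots,\theta_d$ over the projection of the support of $\gamma$, where $\d\theta_i\le c\,\d y_i$. Parseval's identity completes the proof.
\end{proof}

\subsection{Comparison with trigonometric series}
We assume that, for some real polynomial $q\not\equiv0$,
\begin{equation}\label{eq:W}
 q(x)^2\le W(x)\quad\hbox{and}\quad q(x)^2W(x)\le1,\qquad x\in\Omega .
\end{equation}
As usual, such inequalities need only hold almost everywhere. We call $W$ \emph{regular} at $x_0\in\Omega^\circ$ if it is continuous on a ball centered at $x_0$, with a modulus of continuity $\omega$ such that
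\begin{equation}\label{eq:Dini}
 \int_0^1\omega(t)\log^2\frac2t\,\frac{\d t}t<\infty .
\end{equation}
H\"older continuity of any positive order implies \eqref{eq:Dini}.

We replace $q$ by $q\prod_{a\in A}\frac12(1-\la a,x\ra)$. The new factor takes values in $[0,1]$ on $\Omega$, so \eqref{eq:W} remains true. In addition, for every frame $b$,
\begin{equation}\label{eq:q}
 q(x)^2\le c\,W(x)\prod_{i=1}^d\sqrt{1-\la b_i,x\ra^2},\qquad x\in\Omega .
\end{equation}
Let $m=\deg q$. Fix a point $x_0$ as in Lemma~\ref{lem:fan}, at which $W$ is regular and $q(x_0)\ne0$. We shrink $B$ so that $q$ has no zero on $\overline B$ and \eqref{eq:Dini} holds on $B$. Then $W$ is bounded above and below by positive constants on $B$.

\begin{prop}\label{prop:cone}
Let $b\in\CB$ and $\varphi\in C_c^\infty(B)$. If $f\in L^2(\RR^d)$ has its Fourier transform supported in $C_b$, then
$$
 \Big\|\sup_{n\ge0}|S_n(W;\varphi f)|\Big\|_W\le c\,\|f\|_{L^2(\RR^d)} .
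$$
\end{prop}

\begin{proof}
Let $\Theta=\theta_b(B)\subset Q$. For a function $g$ supported in $B$, let $\wt g$ be the function on $\TT^d$ that equals $g\circ X_b$ on $\Theta$ and vanishes elsewhere. The norms $\|g\|_W$ and $\|\wt g\|_{L^2(\TT^d)}$ are equivalent. Moreover, for almost every $\theta\in\TT^d$,
\begin{equation}\label{eq:even}
 g(X_b(\theta))=\sum_{\varepsilon\in\{\pm1\}^d}\wt g(\varepsilon\theta),\qquad \varepsilon\theta=(\varepsilon_1\theta_1,\dots,\varepsilon_d\theta_d).
\end{equation}
Put $G=\wt{\varphi f}$, so that $\|G\|_2\le c\|f\|_2$. Choose a real $\psi\in C_c^\infty(B)$ that equals $1$ on the support of $\varphi$. Define functions $u_n$ and $r_n$, supported in $B$, by
$$
 \wt u_n=\wt\psi\,D_nG,\qquad \wt r_n=\wt\psi\,(I-D_n)G .
$$
Then $\varphi f=u_n+r_n$, and hence
\begin{equation}\label{eq:split}
 S_n(\varphi f)=u_n-(I-S_n)u_n+S_nr_n .
\end{equation}
The maximal function of the first term is bounded by \eqref{eq:Carleson}. We estimate the second term by means of the parallelotope and the third by means of the ellipses.

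\smallskip
\emph{The second term.} Let $\rho=\wt{\psi/q}\in C^\infty(\TT^d)$ and $G'=\rho G=\wt{\varphi f/q}$. Set
$$
 A_n(\theta)=\sum_{|k|\le n-m}\wh{G'}(k)e^{i\la k,\theta\ra}.
$$
With $T_j$ the Chebyshev polynomial of degree $j$, we have $\sum_\varepsilon e^{i\la k,\varepsilon\theta\ra}=2^d\prod_iT_{|k_i|}(\cos\theta_i)$. Therefore
$$
 \sum_\varepsilon A_n(\varepsilon\theta)=p_n(X_b(\theta))
$$
for a polynomial $p_n\in\Pi_{n-m}$, which is zero if $n<m$. In particular, $qp_n\in\Pi_n$. We use in turn $q^2W\le1$, the inclusion $\Omega\subset X_b(\TT^d)$, the boundedness of $J_b$, and \eqref{eq:even} with $g=u_n/q$. This gives
$$
 \|(I-S_n)u_n\|_W\le\|qp_n-u_n\|_W\le\|p_n-u_n/q\|_{L^2(\Omega)}\le c\,\|A_n-\rho D_nG\|_{L^2(\TT^d)} .
$$
Now
$$
 A_n-\rho D_nG=(A_n-D_nG')+[D_n,\rho]G .
$$
The frequency $k$ occurs in $A_n-D_nG'$ only if $\la k,\one\ra\le n<|k|+m$, that is, for at most $|k|-\la k,\one\ra+m$ values of $n$. Applying Lemma~\ref{lem:onesided} to $G'$ and Proposition~\ref{prop:loc} to $\rho$, we obtain
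$$
 \Big\|\sup_{n\ge0}|(I-S_n)u_n|\Big\|_W^2\le\sum_{n\ge0}\|(I-S_n)u_n\|_W^2\le c\,\|f\|_2^2 .
$$

\smallskip
\emph{The third term.} Let $\Gamma=\{\theta+t\one:\theta\in\Theta,\ t\in\RR\}\subset\TT^d$. By Lemma~\ref{lem:fan}, $X_b(\Gamma)\subset\Omega$. For $h\in L^2(\Omega,W)$ define
$$
 Rh=(qh)\circ X_b\quad\hbox{on }\Gamma,\qquad Rh=0\quad\hbox{on }\TT^d\setminus\Gamma .
$$
The map $X_b$ is $2^d$-to-one outside a null set. Hence, by \eqref{eq:q},
$$
 \|Rh\|_{L^2(\TT^d)}^2\le c\int_\Omega\frac{q(x)^2|h(x)|^2}{\prod_i\sqrt{1-\la b_i,x\ra^2}}\,\d x\le c\,\|h\|_W^2 ,
$$
so that $R:L^2(\Omega,W)\to L^2(\TT^d)$ is bounded. The set $\Gamma$ is invariant under the translations by $t\one$. If $h\in\Pi_n$, it follows that $t\mapsto Rh(\theta+t\one)$ is a trigonometric polynomial of degree at most $n+m$ for every $\theta$. Thus $(I-D_{n+m})RS_n=0$, and taking adjoints gives
\begin{equation}\label{eq:orth}
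 S_nR^*(I-D_{n+m})=0,\qquad n\in\ZZ .
\end{equation}

Let $\eta=J_b\cdot\wt{\psi W/q}$. For every $h\in L^2(\Omega,W)$, the change of variables $x=X_b(\theta)$ on $\Theta$ yields
$$
 \la r_n,h\ra_W=\int_{\TT^d}\eta\,(I-D_n)G\cdot\overline{Rh}\,\d\theta .
$$
In other words, $r_n=R^*\eta(I-D_n)G$. The function $\eta$ is continuous on $\TT^d$, and $\omega_\eta(t)\le c(\omega(t)+t)$ for small $t$. By \eqref{eq:Dini}, its expansion \eqref{eq:Jackson} satisfies $\sum_s(s+1)^2\|\eta_s\|_\infty<\infty$. Multiplication by $\eta_s$ changes $\la k,\one\ra$ by at most $2^s$, so \eqref{eq:orth} implies
$$
 S_n\,R^*\eta_s\,(I-D_{n+m+2^s})=0,\qquad n\in\ZZ .
$$
We apply Lemma~\ref{lem:RM} to the chains $(S_n)$ and $(D_n)$, with $T=R^*\eta_s$, and sum over $s$. This gives
$$
 \Big\|\sup_{n\ge0}|S_nr_n|\Big\|_W\le c\sum_{s=0}^\infty\log^2(m+2^s+2)\,\|\eta_s\|_\infty\|G\|_2\le c\,\|f\|_2 .
$$
All three terms in \eqref{eq:split} have now been estimated.
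\end{proof}

\subsection{Almost everywhere convergence}
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\Omega\subset\RR^d$ be a centrally symmetric convex polytope, and let $W$ be an integrable weight that satisfies \eqref{eq:W}. Let $U$ be the open set of points at which $W$ is regular. Then almost every point of $U$ has a neighborhood $O$ such that
\begin{equation}\label{eq:maximal}
 \int_O\sup_{n\ge0}|S_n(W;f,x)|^2\,W(x)\,\d x\le c_O\,\|f\|_W^2,\qquad f\in L^2(\Omega,W).
\end{equation}
For every $f\in L^2(\Omega,W)$, the partial sums $S_n(W;f)$ converge to $f$ almost everywhere on $U$.
\end{thm}

\begin{proof}
Almost every $x_0\in U$ meets the requirements stated before Proposition~\ref{prop:cone}. For such a point, choose $\varphi\in C_c^\infty(B)$ that equals $1$ on a neighborhood $O$ of $x_0$. On $O$ we have
$$
 S_nf=\varphi S_nf=S_n(\varphi f)-[S_n,\varphi]f .
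$$
By Proposition~\ref{prop:loc}, $\|\sup_n|[S_n,\varphi]f|\,\|_W\le c\|f\|_W$.

The function $\chi_Bf$, extended by zero, lies in $L^2(\RR^d)$ and has norm at most $c\|f\|_W$. For $b\in\CB$, let $f_b$ be obtained by restricting its Fourier transform to $C_b$. Then $\|f_b\|_2\le c\|f\|_W$, and Lemma~\ref{lem:fan}(1) gives $\varphi f=\sum_{b\in\CB}\varphi f_b$. Applying Proposition~\ref{prop:cone} to each of these finitely many terms proves \eqref{eq:maximal}.

For a polynomial $p$ we have $S_np=p$ when $n$ is large. Hence, by \eqref{eq:maximal},
$$
 \int_O\limsup_{n\to\infty}|S_nf-f|^2\,W\,\d x\le c\,\|f-p\|_W^2 .
$$
Polynomials are dense in $L^2(\Omega,W)$, so $S_nf\to f$ almost everywhere on $O$. Countably many such sets $O$ cover $U$ up to a null set.
\end{proof}

\begin{cor}
Let $\Omega$ be a centrally symmetric convex polytope. Let
$$
 W(x)=w(x)\prod_{j=1}^N|p_j(x)|^{\alpha_j}
$$
be integrable, where the $p_j$ are nonzero real polynomials, $\alpha_j\in\RR$, and $w$ is positive and H\"older continuous on $\Omega$. Then the Fourier orthogonal series of every $f\in L^2(\Omega,W)$ converges to $f$ almost everywhere on $\Omega$. In particular, this holds for $W=1$ and for $W(x)=\prod_{a\in A}(1-\la a,x\ra)^{\alpha_a}$ whenever this weight is integrable.
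\end{cor}

\begin{proof}
Condition \eqref{eq:W} holds with $q=\epsilon(p_1\cdots p_N)^M$ for large $M$ and small $\epsilon>0$. The weight is regular at every point of $\Omega^\circ$ where $q\ne0$.
\end{proof}

\begin{rem}
The proof gives neither \eqref{eq:maximal} with $O=\Omega$ nor convergence for $f\in L^p$ with $p<2$. It also leaves out the ball, the simplex and the paraboloid, for which there is no finite decomposition as in Lemma~\ref{lem:fan}. On the ball and the simplex with their Chebyshev weights, the question is that of almost everywhere convergence of spherical harmonic series with reflection symmetries.
\end{rem}

\section{Ces\`aro means on a polytope without symmetry}

In this section $W=1$, and $\Kb_n(\Omega;\cdot,\cdot)$ denotes the kernel of $S_n$ on $\Omega$. For $\delta>0$, the Ces\`aro $(C,\delta)$ means are
$$
 S_n^\delta f=\sum_{k=0}^nc_{n,k}S_kf,\qquad c_{n,k}=\binom{n-k+\delta-1}{n-k}\Big/\binom{n+\delta}{n}.
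$$
We consider the polytope
\begin{equation}\label{eq:example}
 \Omega=\{x\in\RR^3:\ x_1,x_2,x_3\ge0,\ \ x_1+x_2+2x_3\le3,\ \ 2x_1+2x_2+x_3\le3\}.
\end{equation}
Its vertex at the origin will be lifted to the center of a convex body in $\RR^6$, where the following result applies. It is the case $x=0$, $w=1$ of \cite[Theorem 1.1]{H}; the Bernstein--Markov property assumed there holds for the Lebesgue measure on every convex body.

\begin{thm}[Huang]\label{thm:Huang}
Let $E=-E$ be a convex body in $\RR^N$, with support function $H(\xi)=\max_{z\in E}\la z,\xi\ra$. Then, uniformly for $u$ in bounded sets,
$$
 \lim_{n\to\infty}n^{-N}\Kb_n(E;0,u/n)=\frac1{(2\pi)^N}\int_{H(\xi)\le1}e^{i\la u,\xi\ra}\d\xi=:\kappa(u).
$$
\end{thm}

We apply it to the intersection of two ellipsoids
$$
 E=\{(z',z'')\in\RR^4\times\RR^2:\ \|z'\|^2+2\|z''\|^2\le3,\ \ 2\|z'\|^2+\|z''\|^2\le3\}.
$$
Its support function is $H(\xi)=h(\|\xi'\|,\|\xi''\|)$, where $h$ is the support function of the planar set $\{y_1^2+2y_2^2\le3,\ 2y_1^2+y_2^2\le3\}$. The normal cone of this set at the corner $(1,1)$ is spanned by $(1,2)$ and $(2,1)$. Hence
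\begin{equation}\label{eq:h}
 h(r,1)=1+r\quad(\tfrac12\le r\le2),\qquad h(r,1)=\sqrt{3+\tfrac32r^2}\quad(r\ge2).
\end{equation}
In particular, $h(r,1)$ is not twice differentiable at $r=2$.

\begin{lem}\label{lem:Wiener}
For no $\delta>0$ is $\mu_\delta=(1-H)_+^\delta$ the Fourier transform of a function in $L^1(\RR^6)$.
\end{lem}

\begin{proof}
We adapt Schoenberg's argument \cite{Sch} on the smoothness of radial Fourier transforms. Fix a nonnegative, nonzero $\chi\in C_c^\infty(-1,1)$. For $1<r<3$, $\zeta\in\SS^3$ and $|t|<1$, let
$$
 \xi(r,\zeta,t)=\tfrac1{10}\big(r\sqrt{1+t^2}\,\zeta,\ 1,\ t\big)\in\RR^6,\qquad
 M(r)=\int_{-1}^1\int_{\SS^3}\mu_\delta(\xi(r,\zeta,t))\chi(t)\,\d\zeta\,\d t .
$$
By homogeneity, $H(\xi(r,\zeta,t))=\frac1{10}\sqrt{1+t^2}\,h(r,1)<1$. Thus $M(r)=F(h(r,1))$, where $F$ is smooth and $F'<0$ on the relevant interval. By \eqref{eq:h}, $M$ is not of class $C^2$.

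Suppose that $\mu_\delta(\xi)=\int g(u)e^{-i\la u,\xi\ra}\d u$ with $g\in L^1(\RR^6)$. Then
$$
 M(r)=\int_{\RR^6}g(u)I(r,u)\,\d u,\qquad I(r,u)=\int_{-1}^1\int_{\SS^3}e^{-i\la u,\xi(r,\zeta,t)\ra}\chi(t)\,\d\zeta\,\d t .
$$
Write $u=(u',u_5,u_6)$ with $u'\in\RR^4$. For $j\le2$, the derivative $\partial_r^jI$ is a linear combination, with coefficients $O(\|u'\|^j)$, of Fourier transforms of smooth compactly supported densities on the hyperboloid
$$
 \{(y,t)\in\RR^4\times\RR:\|y\|^2=r^2(1+t^2)\},
$$
evaluated at $(u',u_6)/10$. This four-dimensional hypersurface has nonvanishing Gaussian curvature. By stationary phase \cite[Ch.~VIII, \S3]{St}, these transforms are $O((1+\|(u',u_6)\|)^{-2})$, uniformly for $1<r<3$. Hence $\partial_r^jI$ is bounded for $j\le2$, and dominated convergence shows that $M\in C^2$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:Cesaro}
On the polytope \eqref{eq:example} with the Lebesgue measure, there is a function $f\in C(\Omega)$ such that
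$$
 \sup_n|S_n^\delta f(0)|=\infty\qquad\hbox{for every }\delta>0 .
$$
The same holds on $\Omega\times[0,1]^{d-3}$ for every $d>3$.
\end{thm}

\begin{proof}
For $z=(z_1,z_2,z_3)\in(\RR^2)^3$, let $\Phi(z)=(\|z_1\|^2,\|z_2\|^2,\|z_3\|^2)$. Then $E=\Phi^{-1}(\Omega)$ and $\int_Eg\circ\Phi\,\d z=\pi^3\int_\Omega g\,\d x$. The polynomial $\Kb_{2k}(E;0,z)$ is invariant under rotations of each $z_i$, so it is a polynomial of degree at most $k$ in $\Phi(z)$. By the reproducing property,
$$
 \Kb_k(\Omega;0,\Phi(z))=\pi^3\,\Kb_{2k}(E;0,z).
$$
After the substitution $z=u/(2n)$, the norm of the functional $f\mapsto S_n^\delta f(0)$ on $C(\Omega)$ is therefore
$$
 \Lambda_n^\delta=\int_{2nE}|g_n(u)|\,\d u,\qquad g_n(u)=\sum_{k=0}^nc_{n,k}(2n)^{-6}\,\Kb_{2k}\Big(E;0,\frac u{2n}\Big).
$$
Fix $u$. By Theorem~\ref{thm:Huang}, $(2n)^{-6}\Kb_{2k}(E;0,u/(2n))-(k/n)^6\kappa(ku/n)\to0$ uniformly for $0\le k\le n$. The probability measures with mass $c_{n,k}$ at $k/n$ converge weakly to $\delta(1-\lambda)^{\delta-1}\d\lambda$ on $[0,1]$. Consequently,
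$$
 \lim_{n\to\infty}g_n(u)=\int_0^1\delta(1-\lambda)^{\delta-1}\lambda^6\kappa(\lambda u)\,\d\lambda
 =\frac1{(2\pi)^6}\int_{\RR^6}\mu_\delta(\xi)e^{i\la u,\xi\ra}\d\xi .
$$
By Lemma~\ref{lem:Wiener}, this limit is not integrable, so Fatou's lemma gives $\Lambda_n^\delta\to\infty$.

By the uniform boundedness principle, for each positive integer $\delta$ the functions $f$ with $\sup_n|S_n^\delta f(0)|=\infty$ form a residual subset of $C(\Omega)$. Choose $f$ in the intersection of these sets. Boundedness of the means of one order implies boundedness for every larger order, so this $f$ has the stated property for all $\delta>0$. Finally, if $f$ is regarded as a function on $\Omega\times[0,1]^{d-3}$, its Fourier orthogonal series is unchanged.
\end{proof}

\end{document}
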